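\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{\Large\bf The maximum of Brownian motion under stationary sampling:\\ uniform asymptotics and optimality of the equidistant grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Brownian motion with drift $-\beta$ is observed at random times with frequency $\omega$. For independent Erlang gaps, Janssen and van Leeuwaarden proved that the largest observed value has mean $1/2\beta-c\,\omega^{-1/2}+O(\omega^{-1})$, uniformly in the Erlang index. We extend this to every gap distribution, with the best possible remainder, and then to every stationary point process of sampling times. Uniformity only requires a bound on the second moment of the gaps. We next show that, for every drift and every finite frequency, the equidistant grid is the unique stationary scheme for which the observed maximum is stochastically largest. We also identify a worst scheme for each gap distribution. Finally, if $T$ is the gap scaled to mean one, then $c+\zeta(1/2)/\sqrt{2\pi}$ lies between two positive absolute multiples of $\E T^{3/2}-1$, however the gaps depend on each other. The main tools are Williams' path decomposition and a convexity inequality for reversible Markov semigroups.
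\end{abstract}

\section{Introduction}
Fix $\beta>0$, let $W$ be a standard Brownian motion, and put $B_\beta(t)=W(t)-\beta t$. The supremum $\tilde M_\beta$ of this process over $t\ge0$ is exponential with mean $1/2\beta$. An observer who sees the path only at discrete times, on average $\omega$ per unit of time, records a smaller maximum. We ask how the loss depends on the arrangement of these times.

Janssen and van Leeuwaarden \cite[Thm.~6.1]{jl13} took independent gaps with an Erlang distribution of index $k$. They showed that the expected observed maximum equals
\begin{equation}\label{jl}
\frac1{2\beta}-\frac{c_k}{\sqrt\omega}+O(\omega^{-1}),\qquad
c_k=\frac1{\sqrt{2k}}\Bigl(k-\sum_{j=1}^{k-1}\frac1{\sqrt{1-u_j}}\Bigr),\quad u_j=e^{2\pi ij/k},
\end{equation}
uniformly in $k$. Here $c_1=1/\sqrt2$, and $c_k$ tends to the constant $c_\infty=-\zeta(1/2)/\sqrt{2\pi}\approx0.5826$ of equidistant sampling.

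We remove both the Erlang assumption and the independence. Let $M$ be the maximum observed along an arbitrary stationary point process, independent of $W$, with typical gap $T/\omega$, where $\E T=1$. If $\E T^2<\infty$, we show that for all $\beta,\omega>0$
\begin{equation}\label{main1}
0\le \E M-\frac1{2\beta}+\frac{c}{\sqrt\omega}\le\frac{9\beta\,\E T^2}{16\,\omega},
\end{equation}
with $c$ independent of $\beta$ and $\omega$. For an absolute constant $\kappa>0$ we have
\begin{equation}\label{main2}
c_\infty+\kappa\,(\E T^{3/2}-1)\le c\le c_\infty\,\E T^{3/2}.
\end{equation}
Thus the equidistant grid is asymptotically best. It is in fact best at every frequency: without any moment condition, and with $\Phi$ the standard normal distribution function,
\begin{equation}\label{main3}
\PP(M>b)\le\frac{\omega}{2\beta^2}\exp\Bigl(-2\beta b-2\sum_{n=1}^\infty\frac1n\,\Phi\bigl(-\beta\sqrt{n/\omega}\,\bigr)\Bigr),\qquad b\ge0,
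\end{equation}
with equality if and only if the sampling is equidistant. Subsection~\ref{over} describes the results further and relates them to earlier work.

\section{Preliminaries and overview}
Subsection~\ref{prel} defines the two sampling models and lists the classical facts that we use. Subsection~\ref{over} is a guide to the remaining sections.

\subsection{Sampling schemes and the path near its maximum}\label{prel}
Throughout, $T>0$ has mean $1$, and $m_p=\E T^p$. Its size-biased version $T^*$ is defined by $\E\chi(T^*)=\E[T\chi(T)]$. We let $U$ be uniform on $(0,1)$ and independent of $T^*$, and put $T_e=UT^*$. Sampling times are always independent of the process being sampled.

In \emph{renewal sampling}, the model of \cite{jl13}, $t_0=0$ and $t_1,t_2,\ldots$ are the partial sums of independent copies of $T$. We write
\[
M^\circ_\beta(\omega)=\max_{n\ge0}B_\beta(t_n/\omega),\qquad \Delta^\circ_\beta(\omega)=\tilde M_\beta-M^\circ_\beta(\omega).
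\]
In \emph{stationary sampling}, $\Pi$ is a simple, almost surely non-empty, stationary point process on $\mathbb R$ of intensity $1$, and $T$ is its gap under the Palm distribution. We write
\[
M_\beta(\omega;\Pi)=\max\{B_\beta(t/\omega):t\in\Pi\cup\{0\},\ t\ge0\},\qquad
\Delta_\beta(\omega;\Pi)=\tilde M_\beta-M_\beta(\omega;\Pi).
\]
The stationary grid with spacing $\tau$ is $\Lambda_\tau=\tau(\mathbb Z+U)$. The grid $\Lambda_{T^*}$, whose spacing is drawn once, has intensity $1$ and Palm gap $T$.

By Brownian scaling, multiplying all these maxima by $\sqrt\omega$ changes $(\beta,\omega)$ into $(\beta/\sqrt\omega,1)$. \emph{All proofs therefore take $\omega=1$}, so that $\omega\to\infty$ becomes $\beta\downarrow0$. We omit arguments that are clear from the context.

We need three standard properties of $\Pi$, see \cite[Ch.~1]{bb}.
\begin{itemize}
\item[(S1)] If a random time $\sigma$ is a function of a process independent of $\Pi$, then $\Pi-\sigma$ is independent of that process and distributed as $\Pi$.
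\item[(S2)] The gap covering the origin is distributed as $(-UT^*,(1-U)T^*)$.
\item[(S3)] If $\tau_i$ are the distances between consecutive points of $\Pi\cap(0,\ell]$ and $\chi\ge0$, then $\E\sum_i\chi(\tau_i)=\E[\chi(T)(\ell-T)^+]$.
\end{itemize}

Let $\phi_t$ be the centered normal density with variance $t$. The time at which $W$ hits $a>0$ has density $\rho_a(t)=a\phi_t(a)/t$ and Laplace transform $e^{-a\sqrt{2s}}$. Let $R_\beta$ be the diffusion with unit variance and drift $\beta\coth\beta y$ at $y>0$. For $\beta=0$ the drift is $1/y$, and $R=R_0$ is the three-dimensional Bessel process. The following facts are in Williams \cite{wil}, see also \cite{rp}.
\begin{itemize}
\item[(W1)] Given $\tilde M_\beta<y$, the process $y-B_\beta$ is $R_\beta$ started at $y$.
\item[(W2)] Let $\theta$ be the time of the maximum. Given $\tilde M_\beta=a$, the path before $\theta$ is a Brownian motion with drift $+\beta$ run until it hits $a$, and $a-B_\beta(\theta+\cdot)$ is an independent copy of $R_\beta$ started at $0$.
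\item[(W3)] If a Brownian motion $X$ with drift $\beta\ge0$ starts at $0$ and first hits $a>0$ at time $\sigma$, then $(a-X(\sigma-t))_{t\le\sigma}$ is $R_\beta$ started at $0$ and run until its last visit to $a$.
\end{itemize}
By (W1), the transition kernel of $R_\beta$ is
\begin{equation}\label{kernel}
Q_t(y,dz)=\frac{\sinh\beta z}{\sinh\beta y}\,e^{-\beta^2t/2}\bigl(\phi_t(y-z)-\phi_t(y+z)\bigr)\,dz .
\end{equation}
From $y>x$, the hitting time of $x$ has the defective density
\begin{equation}\label{hit}
\frac{\sinh\beta x}{\sinh\beta y}\,e^{-\beta^2t/2}\rho_{y-x}(t),\qquad\text{of total mass}\quad\frac{e^{2\beta x}-1}{e^{2\beta y}-1}.
\end{equation}
For $\beta=0$ both fractions in \eqref{hit} are read as $x/y$. For given $x>0$ and $\beta\ge0$, let $q_\beta(\Pi)$ be the conditional probability, given $\Pi$, that $R_\beta$ started at $x$ exceeds $x$ at all positive times in $\Pi$.

\begin{lem}\label{restart}
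Let $\omega=1$ and let $\Pi$ be stationary, of any intensity. For $b\ge0$ and $x>0$,
\begin{equation}\label{rest}
\PP(M>b)=2\beta e^{-2\beta b}\,\E M,\qquad
\E\min(\Delta,x)=\frac{1-e^{-2\beta x}}{2\beta}\,\E q_\beta(\Pi).
\end{equation}
\end{lem}
\begin{proof}
The path hits $b$ with probability $e^{-2\beta b}$. By the strong Markov property and (S1), the sampled process then starts afresh. So $\PP(M>b)=e^{-2\beta b}\PP(M>0)$, and integration over $b$ gives $\PP(M>0)=2\beta\,\E M$. In the same way,
\[
\E\min(\Delta,x)=\int_0^\infty\PP(M\le b<\tilde M<b+x)\,db=\frac1{2\beta}\,\PP(M=0,\ \tilde M<x).
\]
Now apply (W1).
\end{proof}

\subsection{Overview of the results}\label{over}
Section~\ref{sren} treats renewal sampling. Theorem~\ref{tren} shows that the error has order $\omega^{-1/2}$ exactly when $m_{3/2}<\infty$. It also shows that an estimate like \eqref{jl} is uniform over a family of gap distributions exactly when $m_2$ is bounded on that family. Theorem~\ref{terl} replaces the $O$-term in \eqref{jl} by a series that converges uniformly in $k$. Note~\ref{nfix} settles the regime $k\to\infty$ with $\omega$ bounded away from $0$ and $\infty$, which was left open in \cite{jl13}.

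The method of that section, Fourier inversion in Spitzer's formula, is classical. The leading constant is Siegmund's overshoot constant \cite{sieg79} for the walk with steps $W(T)$. Complete expansions are known for the Gaussian walk \cite{cp,jl07}, and Blanchet and Glynn \cite{bg} obtained them within a fixed exponential family of strongly non-lattice walks. What Section~\ref{sren} adds is sharp uniformity under minimal moment conditions.

With dependent gaps the observations no longer form a random walk. In Section~\ref{sstat} we instead view the path from its maximum. This idea and the resulting Bessel limit are due to Asmussen, Glynn and Pitman \cite{agp} for equidistant sampling; see also \cite{dl}, and \cite{calvin,cg} for independent uniform sampling points. We derive an identity valid at every frequency, which yields \eqref{main1}. For ergodic $\Pi$ it also yields the next term, $\beta c^2/\omega$ (Theorem~\ref{tstat}).

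Section~\ref{scap} contains the central inequality (Theorem~\ref{tcap}). It bounds a hitting probability for an arbitrary finite set of times, from both sides, by sums over single gaps. The lower bound is a reflection positivity argument in the spirit of \cite{fils}. The upper bound uses the logarithmic functional of Donsker and Varadhan \cite{dv} and Friedland and Karlin \cite{fk}. Its key step is joint convexity in the logarithm of the test function and the length of the gap. The time dependence of the closely related entropic cost is studied in \cite{ct}.

In Section~\ref{sopt} we deduce \eqref{main2} and \eqref{main3}, and we show that the grid minimizes every increasing concave loss of the error. A precedent for the optimality of regular spacing among dependent schemes is Hajek's theorem for queues \cite{hajek}, which is proved by other means. The appendix supplies the estimate needed for uniqueness and for $\kappa>0$.

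\section{Behavior of $\E M^\circ_\beta(\omega)$ for arbitrary independent gaps}\label{sren}
For renewal sampling the answer is expressed through the Laplace transform $G(s)=\E e^{-sT}$. Put
\[
\mu(s)=\frac1s+\frac{G'(s)}{1-G(s)},\qquad c_T=\frac1\pi\int_0^\infty\mu(v^2/2)\,dv .
\]

\begin{thm}\label{tren}
For all $\beta,\omega>0$,
\begin{equation}\label{exact}
\E M^\circ_\beta(\omega)=\frac1{2\beta}-\frac1{\pi\sqrt\omega}\int_{\beta/\sqrt\omega}^\infty\sqrt{1-\frac{\beta^2}{\omega v^2}}\ \mu(v^2/2)\,dv .
\end{equation}
As $\omega\to\infty$, $\sqrt\omega\,\E\Delta^\circ_\beta(\omega)$ increases to $c_T$, which is finite if and only if $m_{3/2}<\infty$. In that case
\begin{equation}\label{rem}
0\le\omega\Bigl(\E M^\circ_\beta(\omega)-\frac1{2\beta}+\frac{c_T}{\sqrt\omega}\Bigr)\le\frac{\beta m_2}4,
\end{equation}
and the middle expression increases to $\beta m_2/4\le\infty$ as $\omega\to\infty$.
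\end{thm}
\begin{proof}
Spitzer's formula \cite{spitzer} reads $\E M^\circ=\sum_{n\ge1}n^{-1}\E B_\beta(t_n)^+$. With $s=(\beta^2+y^2)/2$ we have
\[
a^+=\frac1{2\pi}\int_{-\infty}^\infty\frac{e^{(\beta+iy)a}}{(\beta+iy)^2}\,dy\quad(a\in\mathbb R),\qquad \E e^{(\beta+iy)B_\beta(t_n)}=G(s)^n .
\]
Since $\E e^{\beta B_\beta(t_n)}=G(\beta^2/2)^n$ decays geometrically, Fubini's theorem gives
\begin{equation}\label{spz}
\E M^\circ=-\frac1\pi\int_0^\infty\frac{\beta^2-y^2}{(\beta^2+y^2)^2}\,\ln(1-G(s))\,dy .
\end{equation}
The fraction is the derivative of $y/(\beta^2+y^2)$, and $(\ln(1-G))'=1/s-\mu(s)$. After partial integration the term $1/s$ contributes $1/2\beta$, so that
\begin{equation}\label{dint}
\E\Delta^\circ=\frac1\pi\int_0^\infty\frac{y^2}{\beta^2+y^2}\,\mu(s)\,dy .
\end{equation}
The substitution $v^2=\beta^2+y^2$ proves \eqref{exact}.

Since $(1-G(s))/s=\E e^{-sT_e}$, we have $\mu(s)=\E[T_ee^{-sT_e}]/\E e^{-sT_e}$. Thus $\mu$ is positive and decreasing, with $\mu(0+)=m_2/2$. Monotone convergence gives $\E\Delta^\circ\uparrow c_T$. As $\mu(s)\le1/s$, the constant $c_T$ is finite if and only if $\int_0^1\E[T_ee^{-v^2T_e/2}]\,dv$ is. This is equivalent to $\E\sqrt{T_e}=\frac23m_{3/2}<\infty$. In that case
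\[
\frac{c_T-\E\Delta^\circ}{\beta}=\frac1\pi\int_0^\infty\Bigl(1-\sqrt{(1-v^{-2})^+}\Bigr)\mu(\beta^2v^2/2)\,dv .
\]
The first factor of the integrand has integral $\pi/2$. Hence the right-hand side increases to $\mu(0+)/2=m_2/4$ as $\beta\downarrow0$.
\end{proof}

For $T\equiv1$ we get $c_T=c_\infty$ from $\int_0^\infty s^{-1/2}((e^s-1)^{-1}-s^{-1})\,ds=\sqrt\pi\,\zeta(1/2)$. In the Erlang case all further terms are explicit.

\begin{thm}\label{terl}
Let $T$ be Erlang of index $k$, and put $a_r(k)=k^{-r-1/2}\bigl(k-\sum_{j=1}^{k-1}(1-u_j)^{-r-1/2}\bigr)$. Then $|a_r(k)|<2$ for $r\ge1$, and
\begin{equation}\label{series}
\E M^\circ_\beta(\omega)=\frac1{2\beta}+\frac{(k+1)\beta}{4k\omega}-\frac1{\sqrt{2\omega}}\sum_{r=0}^\infty\binom{1/2}{r}a_r(k)\Bigl(\frac{\beta^2}{2\omega}\Bigr)^r .
\end{equation}
The series converges uniformly in $k\ge1$ and $\omega\ge\beta^2/2$.
\end{thm}
\begin{proof}
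With $\lambda_j=k(1-u_j)$ we have $(1-G(s))/s=(1+s/k)^{-k}\prod_{j=1}^{k-1}(1+s/\lambda_j)$. Therefore
\[
\mu(s)=\frac k{k+s}-\sum_{j=1}^{k-1}\frac1{\lambda_j+s}.
\]
Also $|\lambda_j|=2k\sin(\pi j/k)\ge4\min(j,k-j)$. If $\mathrm{Re}\,\lambda>0$ and $\beta^2\le2|\lambda|$, a term $1/(\lambda+s)$ contributes to \eqref{dint} the amount
\[
\frac1{\beta+\sqrt{\beta^2+2\lambda}}=-\frac\beta{2\lambda}+\sum_{r=0}^\infty\binom{1/2}r\frac{\beta^{2r}}{(2\lambda)^{r+1/2}} .
\]
Adding these contributions and using $\mu(0)=(k+1)/2k$ gives \eqref{series}. For $r\ge1$ we have $|a_r(k)|\le1+2\sum_{j\ge1}(4j)^{-3/2}<2$, and the coefficients $\binom{1/2}r$ are absolutely summable.
\end{proof}

\begin{note}\label{nfix}
Uniformly in $s\ge0$, we have $(1+s/k)^{-k}=e^{-s}(1+s^2/2k)+O(k^{-2})$. Indeed, Taylor's formula applies for $s\le k^{1/4}$, and for larger $s$ every term is $O(k^{-2})$. Insert this in \eqref{spz} and expand $(e^s-1)^{-1}$ as a geometric series. It follows that the expected maximum for Erlang index $k$, minus that for $T\equiv1$, equals
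\[
\frac1{8k\sqrt{2\pi\omega}}\sum_{n=1}^\infty\frac{n\beta^2/\omega-1}{n^{3/2}}\,e^{-n\beta^2/2\omega}+O(k^{-2}),\qquad k\to\infty,
\]
uniformly for $\omega$ in compact subsets of $(0,\infty)$.
\end{note}

\section{Extension of Theorem~\ref{tren} to stationary sampling}\label{sstat}
We now allow any dependence between the gaps. Extend $R_\beta$, started at $0$, to negative times by an independent copy. Define
\[
D=\min_{t\in\Pi}R(t),\qquad c(\Pi)=\E D .
\]

\begin{thm}\label{tstat}
For every stationary scheme $\Pi$, $\sqrt\omega\,\E\Delta_\beta(\omega;\Pi)$ increases to $c(\Pi)\le\infty$ as $\omega\to\infty$. Moreover:
\begin{itemize}
\item[\rm(i)] If $m_2<\infty$, then \eqref{main1} holds for all $\beta,\omega>0$, with $c=c(\Pi)$.
\item[\rm(ii)] If $m_2<\infty$ and $\Pi$ is ergodic, then
\[
\E M_\beta(\omega;\Pi)=\frac1{2\beta}-\frac{c(\Pi)}{\sqrt\omega}+\frac{\beta\,c(\Pi)^2}{\omega}+o(\omega^{-1}),\qquad\omega\to\infty .
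\]
\item[\rm(iii)] If $\Pi$ is a stationary renewal process with $m_{3/2}<\infty$, then $c(\Pi)=c_T$. In particular, $c(\Lambda_1)=c_\infty$.
\end{itemize}
\end{thm}
\begin{proof}
By (W2) and (W3), we may take a two-sided $R_\beta$, independent of $\tilde M$, with $R_\beta(t)=\tilde M-B_\beta(\theta+t)$ for $t\ge-\theta$ and $R_\beta(t)>\tilde M$ for $t<-\theta$. Then (S1) gives
\begin{equation}\label{tail0}
\PP(\Delta>x)=e^{-2\beta x}\,\PP(R_\beta(t)>x\text{ for all }t\in\Pi).
\end{equation}
Let $-L^-$ and $L^+$ be the first and last visits to $x$ of the two-sided path. The event on the right depends on the path only between these times. By (W3) and Girsanov's theorem, the two halves of this piece have densities $e^{\beta x-\beta^2L^\pm/2}$ relative to their laws for $\beta=0$. With $L^\pm$ from now on referring to $R$, we obtain
\begin{equation}\label{tail}
\PP(\Delta>x)=\E\bigl[e^{-\beta^2(L^-+L^+)/2};\,D>x\bigr],\qquad \E e^{-\beta^2L^\pm/2}=e^{-\beta x}.
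\end{equation}
Monotone convergence proves the first assertion.

(i) Drive $R_\beta$ and $R$ by the same Brownian motion. Since $\beta\coth\beta y\ge1/y$, the difference $R-R_\beta$ decreases whenever it is positive. So $R_\beta\ge R$, and the same coupling applies to negative times. From \eqref{tail0} and \eqref{tail},
\begin{equation}\label{dom}
0\le\PP(D>x)-\PP(\Delta>x)\le2\beta x\,\PP(D>x).
\end{equation}
Hence $\E\Delta\le c(\Pi)\le\E\Delta+\beta\,\E D^2$.

Keeping only the two points of $\Pi$ next to the origin, we get from (S2) and scaling that $\E D^2\le m_2\,\E\min(R(-U),R(1-U))^2$. The density of $R(t)$ at $y$ is $2y\rho_y(|t|)$, and $\rho_y*\rho_z=\rho_{y+z}$. So the pair $(R(-U),R(1-U))$ has density $4yz(y+z)\phi_1(y+z)$. Thus
\[
\E D^2\le4m_2\int_0^\infty r^6\phi_1(r)\,dr\cdot2\int_0^{1/2}v^3(1-v)\,dv=\tfrac9{16}\,m_2 .
\]

(ii) Fix $x>0$ and write $\lambda=\beta^2/2$. We claim that
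\begin{equation}\label{claim}
\lim_{\beta\downarrow0}\beta^{-1}\E\bigl[1-e^{-\lambda L^+};\,D>x\bigr]=\PP(D>x)\,\E\min(D,x).
\end{equation}
Take $r>x$. Let $\sigma$ be the first positive time at which $R=r$, and let $\sigma+\eta$ be the next visit to $x$. Then $\E\sigma=r^2/3$ and $\PP(\eta<\infty)=x/r$. We have
\[
0\le(1-e^{-\lambda L^+})-(1-e^{-\lambda\eta})1_{\{\eta<\infty\}}\le\lambda\sigma+(1-e^{-\lambda(L^+-\sigma-\eta)})1_{\{\eta<\infty\}} .
\]
Given $\eta<\infty$, the variable $L^+-\sigma-\eta$ is stochastically smaller than $L^+$. So the right-hand side has mean at most $\lambda r^2/3+\beta x^2/r$.

Let $A_r$ be the event that $R(t)>x$ for all $t\in\Pi$ with $t\le\sigma$. By the strong Markov property and \eqref{hit},
\[
\beta^{-1}\E\bigl[1-e^{-\lambda\eta};\,\eta<\infty,\,D>x\bigr]
=\frac xr\,\E\Bigl[1_{A_r}\int_0^\infty\frac{1-e^{-\lambda t}}\beta\,\rho_{r-x}(t)\,q_0(\Pi-\sigma-t)\,dt\Bigr].
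\]
The non-negative weight multiplying $q_0$ has Fourier transform
\[
\beta^{-1}\Bigl(e^{-(r-x)\sqrt{2i\xi}}-e^{-(r-x)\sqrt{2i\xi+\beta^2}}\Bigr),\qquad\xi\in\mathbb R .
\]
This is bounded by $r-x$, and it tends to $r-x$ at $\xi=0$ and to $0$ elsewhere. By ergodicity, the spectral measure of the stationary process $q_0(\Pi-t)-\E q_0(\Pi)$ has no atom at $0$. Together with (S1), this shows that the integral tends to $(r-x)\E q_0(\Pi)$ in $L^2$. Let $\beta\downarrow0$ and then $r\to\infty$. Since $\PP(A_r)\to\PP(D>x)$, the limit in \eqref{claim} exists and equals $\PP(D>x)\,x\,\E q_0(\Pi)$.

The probability $q_\beta(\Pi)$ is determined by the law of the one-sided path between its first and last visits to $x$. The densities found above show that this law converges in total variation as $\beta\downarrow0$. So \eqref{rest} and \eqref{dom} give $x\,\E q_0(\Pi)=\E\min(D,x)$, which proves \eqref{claim}.

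Replacing $\Pi$ by $-\Pi$ gives the same limit for $L^-$. Also $\E[(1-e^{-\lambda L^-})(1-e^{-\lambda L^+})]\le\beta^2x^2$. By \eqref{tail}, and dominated convergence based on \eqref{dom},
\[
\frac{c(\Pi)-\E\Delta}\beta\to\int_0^\infty2\,\PP(D>x)\,\E\min(D,x)\,dx=c(\Pi)^2 .
\]

(iii) Splitting the path at the first positive sampling time $T_e$, we have $M-M^\circ=\max(B_\beta(T_e),-M^\circ)$, with $M^\circ$ independent of $(T_e,W(T_e))$. Replacing $B_\beta(T_e)$ by $W(T_e)$ changes this by at most $\min(\beta T_e,|W(T_e)|+M^\circ)$. Given $T_e$, the mean of this bound is at most
\[
\min\bigl(\beta T_e,\sqrt{T_e}+1/2\beta\bigr)\le2\sqrt{T_e},
\]
so its overall mean tends to $0$ as $\beta\downarrow0$. Since $M^\circ\to\infty$ in probability, $\E\max(W(T_e),-M^\circ)\to\E W(T_e)=0$. Hence $\E\Delta-\E\Delta^\circ\to0$.
\end{proof}

\section{Bounds on hitting probabilities from reversibility}\label{scap}
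To compare different schemes we need estimates that do not depend on the order of the gaps. Fix $\beta,x>0$ and put
\[
K=(0,x],\qquad K^c=(x,\infty),\qquad\psi(y)=e^{-\beta x}\,\frac{\sinh\beta y}\beta,\qquad\nu(dy)=2\psi(y)^2\,dy .
\]
Inner products and norms are those of $L^2(\nu)$. For a finite set $F\subset[0,\infty)$ let
\[
V(F)=\int\PP_y\bigl(R_\beta(t)\in K\text{ for some }t\in F\bigr)\,\nu(dy).
\]

By \eqref{kernel}, $(Q_\tau)$ is a self-adjoint contraction semigroup. We have $Q_\tau1=1$, and $\nu$ is invariant. Each $Q_\tau=Q_{\tau/2}^2$ is positive semidefinite. By the spectral theorem, $\tau\mapsto Q_\tau$ is smooth in operator norm for $\tau>0$. The form
\[
\cE_\tau(f,g)=\frac12\iint(f(y)-f(z))(g(y)-g(z))\,\nu(dy)Q_\tau(y,dz)
\]
is unchanged when constants are added to $f$ or $g$, and it equals $\langle f,g-Q_\tau g\rangle$ on $L^2(\nu)$. We write $\cE_\tau(f)=\cE_\tau(f,f)$.

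Let $w^{(\tau)}(y)=\PP_y(R_\beta(n\tau)\in K\text{ for some }n\ge0)$, which belongs to $L^2(\nu)$ by \eqref{hit}. It equals $1$ on $K$ and $Q_\tau w^{(\tau)}$ on $K^c$. Hence
\begin{equation}\label{harm}
\cE_\tau(w^{(\tau)},v)=0\qquad\text{for all }v\in L^2(\nu)\text{ that vanish on }K,
\end{equation}
and we obtain Dirichlet's principle
\begin{equation}\label{dir}
\gamma(\tau):=\int_K(1-Q_\tau w^{(\tau)})\,d\nu=\cE_\tau(w^{(\tau)})=\min\{\cE_\tau(v):v\in L^2(\nu),\ v=1\text{ on }K\}.
\end{equation}

Let $\cC$ be the class of functions $f$ that vanish on $K$, are positive on $K^c$, and satisfy $\ln f\in L^2\cap L^\infty(K^c,\nu)$. It is closed under products and real powers, taken on $K^c$. Put $h=1-w^{(1)}$ and $h_0(y)=\PP_y(R_\beta\text{ never visits }K)$. For each $\tau>0$, the function $Q_\tau h_0$ is continuous and positive on $[x,\infty)$ and tends to $1$ at infinity, so
\begin{equation}\label{low}
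\inf_{K^c}Q_\tau h_0>0 .
\end{equation}
Since $h=Q_1h\ge Q_1h_0$ on $K^c$, we have $h\in\cC$. Let $\alpha$ be the derivative of $\cE_\tau(h)$ at $\tau=1$. For $f\in\cC$ and $\tau>0$ define
\begin{equation}\label{J}
J(f,\tau)=\int_{K^c}\Bigl(f^2-h^2-2h^2\ln\frac fh\Bigr)d\nu-\cE_\tau(f)+\gamma(1)+\alpha(\tau-1),
\end{equation}
and let $d(\tau)=\inf_{f\in\cC}J(f,\tau)$. The integrand in \eqref{J} is $O((f-h)^2)$, so $J$ is finite. Note that $J(h,1)=0$.

\begin{lem}\label{convex}
For $f,g\in\cC$, $\tau,\sigma>0$ and $t=(\tau+\sigma)/2$,
\begin{align}\label{mid}
J(f,\tau)+J(g,\sigma)-2J(\sqrt{fg},t)&=\|Q_{\tau/2}f-Q_{\sigma/2}g\|^2\nonumber\\
&\quad+\iint\Bigl(\sqrt{f(y)g(z)}-\sqrt{f(z)g(y)}\Bigr)^2\nu(dy)Q_t(y,dz).
\end{align}
Furthermore, $d(\tau)\ge0$ for all $\tau>0$.
\end{lem}
\begin{proof}
On the left of \eqref{mid}, the logarithms and the terms affine in time cancel. What remains is
\[
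\|f-g\|^2-\cE_\tau(f)-\cE_\sigma(g)+2\cE_t(\sqrt{fg}).
\]
Expanding the inner products for $f-1,g-1\in L^2(\nu)$ gives
\[
\|f-g\|^2-\cE_\tau(f)-\cE_\sigma(g)+2\cE_t(f,g)=\|Q_{\tau/2}f-Q_{\sigma/2}g\|^2 .
\]
Expanding the integrands gives
\begin{equation}\label{geo}
2\cE_t(\sqrt{fg})-2\cE_t(f,g)=\iint\Bigl(\sqrt{f(y)g(z)}-\sqrt{f(z)g(y)}\Bigr)^2\nu(dy)Q_t(y,dz)\ge0 .
\end{equation}
The sum of these two identities is \eqref{mid}.

For $0\le\varepsilon\le1$ put $f_\varepsilon=h^{1-\varepsilon}f^\varepsilon$, $\tau_\varepsilon=1+\varepsilon(\tau-1)$ and $j(\varepsilon)=J(f_\varepsilon,\tau_\varepsilon)$. Since $j(0)=0$, \eqref{mid} gives $j(\varepsilon)\ge2j(\varepsilon/2)$. Therefore $j(1)\ge2^nj(2^{-n})$ for all $n$.

The function $f_\varepsilon-h$ vanishes on $K$ and has norm $O(\varepsilon)$. So the integral in \eqref{J} is $O(\varepsilon^2)$ at $f_\varepsilon$, and by \eqref{harm}
\[
\cE_{\tau_\varepsilon}(f_\varepsilon)=\cE_{\tau_\varepsilon}(h)+2\cE_1(h,f_\varepsilon-h)+O(\varepsilon^2)=\gamma(1)+\alpha(\tau_\varepsilon-1)+O(\varepsilon^2).
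\]
Thus $j(\varepsilon)=O(\varepsilon^2)$. Letting $n\to\infty$ gives $J(f,\tau)=j(1)\ge0$.
\end{proof}

\begin{thm}\label{tcap}
If $F$ has $n+1$ points, with gaps $\tau_1,\ldots,\tau_n$, then
\begin{equation}\label{cap}
\sum_{i=1}^n\gamma(\tau_i)\le V(F)\le\sum_{i=1}^n\bigl(\gamma(1)+\alpha(\tau_i-1)-d(\tau_i)\bigr)+\|1-h^2\|^2 .
\end{equation}
If all gaps equal $\tau$, then $V(F)/n\to\gamma(\tau)$ as $n\to\infty$.
\end{thm}
\begin{proof}
Number the gaps from right to left. Put $w_0=1_K$ and $w_i=1_K+1_{K^c}Q_{\tau_i}w_{i-1}$. These functions are $\nu$-integrable and take values in $[0,1]$. By the Markov property and the invariance of $\nu$, we have $V(F)=\int w_n\,d\nu$. The function $w_i-Q_{\tau_i}w_{i-1}$ vanishes off $K$, and $w_i=1$ on $K$. Hence
\begin{equation}\label{incr}
\int(w_i-w_{i-1})\,d\nu=\int_K(1-Q_{\tau_i}w_{i-1})\,d\nu=\|w_i\|^2-\langle w_i,Q_{\tau_i}w_{i-1}\rangle .
\end{equation}
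If all gaps equal $\tau$, then $w_i\uparrow w^{(\tau)}$ and the middle expression tends to $\gamma(\tau)$. This proves the last assertion.

By positive semidefiniteness and \eqref{dir},
\[
2\langle w_i,Q_{\tau_i}w_{i-1}\rangle\le\langle w_i,Q_{\tau_i}w_i\rangle+\langle w_{i-1},Q_{\tau_i}w_{i-1}\rangle\le\|w_i\|^2+\|w_{i-1}\|^2-2\gamma(\tau_i).
\]
So \eqref{incr} is at least $\gamma(\tau_i)+\frac12\|w_i\|^2-\frac12\|w_{i-1}\|^2$. Summing over $i$ and using $w_n\ge w_0$ gives the lower bound.

For the upper bound put $g_i=1-w_i\ge h_0$. For $i\ge1$ we have $g_i=Q_{\tau_i}g_{i-1}$ on $K^c$. By \eqref{low}, every $g_i$ is in $\cC$ and $\ln g_i$ is integrable over $K^c$. Fix $i\ge1$, and let $\tau=\tau_i$, $g=g_{i-1}$ and $f=h^2/g_i\in\cC$. The function $g-Q_\tau g=Q_\tau w_{i-1}-w_{i-1}$ is integrable, with integral $0$. So by \eqref{geo},
\[
\cE_\tau(\sqrt{fg})\ge\cE_\tau(f,g)=\int f\,(g-Q_\tau g)\,d\nu=\int_{K^c}(fg-h^2)\,d\nu .
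\]
Inserting this in \eqref{J} gives
\[
d(\tau_i)\le J(\sqrt{fg},\tau_i)\le\int_{K^c}h^2\ln\frac{g_i}{g_{i-1}}\,d\nu+\gamma(1)+\alpha(\tau_i-1).
\]
The integrals telescope, and $g_0=1$ on $K^c$. Hence $-\int_{K^c}h^2\ln g_n\,d\nu$ is at most the sum on the right of \eqref{cap}.

Finally, for $a,v\in(0,1]$ we have $1-v+a\ln v\le1-a+a\ln a\le(1-a)^2$. With $a=h^2$ and $v=g_n$ this gives $w_n\le-h^2\ln g_n+(1-h^2)^2$ on $K^c$. On $K$ we have $w_n=1=(1-h^2)^2$. Integration completes the proof.
\end{proof}

\section{Optimality of equidistant sampling for all $\beta$ and $\omega$}\label{sopt}
Averaging Theorem~\ref{tcap} over $\Pi$ places every stationary scheme between two grids. Neither ergodicity nor a moment condition is needed.

\begin{thm}\label{topt}
Let $\Pi$ be a stationary scheme with Palm gap $T$, and let $\beta,\omega>0$. For every $b\ge0$,
\begin{equation}\label{st}
\PP\bigl(M_\beta(\omega;\Lambda_{T^*})>b\bigr)\le\PP\bigl(M_\beta(\omega;\Pi)>b\bigr)\le\PP\bigl(M_\beta(\omega;\Lambda_1)>b\bigr).
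\end{equation}
The second inequality is strict unless $\Pi$ is distributed as $\Lambda_1$. For every continuous, non-decreasing, concave $\chi$ on $[0,\infty)$,
\begin{equation}\label{icv}
\E\chi\bigl(\Delta_\beta(\omega;\Lambda_1)\bigr)\le\E\chi\bigl(\Delta_\beta(\omega;\Pi)\bigr)\le\E\chi\bigl(\Delta_\beta(\omega;\Lambda_{T^*})\bigr).
\end{equation}
\end{thm}
\begin{proof}
Fix $x>0$. We first show that, for a stationary $\Pi$ of any intensity,
\begin{equation}\label{rate}
\lim_{\ell\to\infty}\frac1\ell\,\E V(\Pi\cap(0,\ell])=\Gamma(\Pi):=\psi(x)-\E\min(\Delta(\Pi),x).
\end{equation}
Starting points in $K$ contribute at most $\nu(K)$ to $V$. A path from $y>x$ must first hit $x$. Integrating the density \eqref{hit} against $\nu(dy)$ over $K^c$ gives
\[
I(t)=\frac{\psi(x)}{\beta t}\Bigl(\E(W(t)+\beta t)^+-e^{-2\beta x}\,\E(W(t)-\beta t)^+\Bigr).
\]
This function is locally integrable and tends to $\psi(x)$ as $t\to\infty$. Let $p(r)$ be the probability that $R_\beta$, started at $x$, is in $K$ at some time of $\Pi\cap(0,r]$. Then $p(r)\uparrow1-\E q_\beta(\Pi)$. The strong Markov property and (S1) give
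\[
\E V(\Pi\cap(0,\ell])=\int_0^\ell I(t)\,p(\ell-t)\,dt+O(1)=\ell\,\psi(x)\bigl(1-\E q_\beta(\Pi)\bigr)+o(\ell).
\]
Since $\psi(x)=(1-e^{-2\beta x})/2\beta$, Lemma~\ref{restart} yields \eqref{rate}.

By the last assertion of Theorem~\ref{tcap}, $\Gamma(\Lambda_\tau)=\gamma(\tau)/\tau$. Conditioning on $T^*$ in the definition of $\Gamma$ gives $\Gamma(\Lambda_{T^*})=\E[\gamma(T^*)/T^*]=\E\gamma(T)$. Now let $\Pi$ have intensity $1$. Take expectations in \eqref{cap} with $F=\Pi\cap(0,\ell]$, divide by $\ell$, and let $\ell\to\infty$, using (S3) and monotone convergence. The term with $\alpha$ disappears because $\E T=1$, and we find
\[
\Gamma(\Lambda_{T^*})\le\Gamma(\Pi)\le\Gamma(\Lambda_1)-\E d(T).
\]
In other words,
\begin{equation}\label{key}
\E\min(\Delta(\Lambda_1),x)+\E d(T)\le\E\min(\Delta(\Pi),x)\le\E\min(\Delta(\Lambda_{T^*}),x).
\end{equation}
Here $d\ge0$ by Lemma~\ref{convex}. The function $\chi-\chi(0)$ is a mixture, with non-negative weights, of the functions $\min(\cdot,x)$, $0<x\le\infty$. So \eqref{icv} follows. Taking $\chi(y)=y$ and using the first identity in \eqref{rest} gives \eqref{st}.

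For strictness, let $x\to\infty$ in \eqref{key}. Fatou's lemma and Lemma~\ref{strict} give, for every $A>0$,
\begin{equation}\label{gap}
\E\Delta(\Pi)-\E\Delta(\Lambda_1)\ge\kappa_A\,\E\Bigl[\frac{(T-1)^2}{\sqrt{1+T}};\ \beta^2(1+T)\le A\Bigr].
\end{equation}
If the second inequality in \eqref{st} is an equality for some $b$, then the left-hand side vanishes by \eqref{rest}. As $A$ is arbitrary, $T=1$ almost surely, so $\Pi$ is distributed as $\Lambda_1$.
\end{proof}

Passing to the limit determines the range of the leading constant.

\begin{thm}\label{trange}
There is an absolute constant $\kappa>0$ such that, for every stationary scheme $\Pi$,
\[
\kappa\,(m_{3/2}-1)\le c(\Pi)-c_\infty\le c_\infty\,(m_{3/2}-1).
\]
In particular, $c(\Pi)$ is finite if and only if $m_{3/2}$ is, and $c(\Pi)=c_\infty$ only for $\Lambda_1$. For each gap distribution, $\Lambda_{T^*}$ attains the upper bound.
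\end{thm}
\begin{proof}
By scaling and Theorem~\ref{tstat}(iii), $c(\Lambda_{T^*})=c_\infty\E\sqrt{T^*}=c_\infty m_{3/2}$. The upper bound follows from \eqref{icv} with $\chi(y)=y$ and $\beta\downarrow0$. Next let $\beta\downarrow0$ in \eqref{gap} with $A=1$, and use
\[
\frac{(\tau-1)^2}{\sqrt{1+\tau}}\ge(\sqrt\tau-1)^2\bigl(\sqrt\tau+\tfrac12\bigr)=\tau^{3/2}-1-\tfrac32(\tau-1).
\]
Since $\E T=1$, this gives the lower bound with $\kappa=\kappa_1$.
\end{proof}

\begin{note}
The right-hand side of \eqref{st} equals that of \eqref{main3}. To see this, take $T\equiv1$ and $\omega=1$, and put $r(b)=e^{2\beta b}\PP(M^\circ>b)\le1$. The Cram\'er--Lundberg limit for the Gaussian walk \cite[Ch.~VIII]{sieg85} is
\[
r(\infty)=\frac1{2\beta^2}\exp\Bigl(-2\sum_{n\ge1}n^{-1}\Phi(-\beta\sqrt n)\Bigr).
\]
For $b\ge0$ we have $e^{2\beta b}\PP(M(\Lambda_1)>b)=\E[e^{2\beta B_\beta(U)}r(b-B_\beta(U))]$. The left-hand side does not depend on $b$, by \eqref{rest}. The right-hand side tends to $r(\infty)$, because $\E e^{2\beta B_\beta(U)}=1$.
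\end{note}

\begin{note}
At finite frequency the comparison requires stationarity. If $T=\varepsilon$ with probability $1-\varepsilon^2$ and $\E T=1$, then $\E M^\circ_\beta(\omega)\to1/2\beta$ as $\varepsilon\to0$, because this renewal scheme starts with a long stretch of very dense observations.
\end{note}

\begin{note}
Theorem~\ref{topt} orders the observed maxima stochastically, but it orders the errors only for concave losses. We have not been able to decide whether the first inequality in \eqref{icv} holds for all non-decreasing $\chi$. The constants $9/16$ and $\kappa$ are not claimed to be optimal.
\end{note}

\appendix
\section{Bounding $d(\tau)$ from below}
The function $d$ of Section~\ref{scap} depends on $\beta$ and $x$. The following estimate was used in \eqref{gap}.

\begin{lem}\label{strict}
For every $A>0$ there is a $\kappa_A>0$ such that
\[
\liminf_{x\to\infty}d(\tau)\ge\kappa_A\frac{(\tau-1)^2}{\sqrt{1+\tau}}\qquad\text{whenever }\beta^2(1+\tau)\le A .
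\]
\end{lem}
\begin{proof}
We may assume $\tau\ne1$. Let $t=(1+\tau)/2\ge\frac12$, $f\in\cC$ and $J=J(f,\tau)$. Below, $C$ denotes positive constants depending only on $A$, and $x$ exceeds a threshold that depends on $\beta$, $\tau$ and $A$ but not on $f$. For $y>0$ and $z>-x$ put
\begin{gather*}
H(y)=(\psi h)(x+y),\qquad \xi(y)=\sqrt{f/h}\,(x+y),\\
n_v(r)=e^{-\beta^2v/2}\phi_v(r),\qquad p_v(z,y)=n_v(y-z)\bigl(1-e^{-2(x+y)(x+z)/v}\bigr).
\end{gather*}
Apply \eqref{mid} with $(g,\sigma)=(h,1)$, and use \eqref{kernel} and $J(\sqrt{fh},t)\ge0$. The two terms on the right of \eqref{mid} give
\begin{align}
\int_{-x}^\infty\Bigl(\int_0^\infty\bigl(p_{\tau/2}(z,y)\,\xi(y)^2-p_{1/2}(z,y)\bigr)H(y)\,dy\Bigr)^2dz&\le J,\label{a1}\\
\int_0^\infty\!\!\int_0^\infty p_t(z,y)H(y)H(z)\bigl(\xi(y)-\xi(z)\bigr)^2dy\,dz&\le J.\label{a2}
\end{align}
If $J$ is small, then \eqref{a2} will force $\xi$ to be near $1$, after which \eqref{a1} will force $\tau$ to be near $1$.

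We first show that
\begin{equation}\label{Hb}
C^{-1}(1+y)\le H(y)\le Ce^{\beta y}(1+y).
\end{equation}
With $M^\circ=\max_{n\ge0}B_\beta(n)$, (W1) gives
\[
H(y)=\frac{e^{\beta y}}{2\beta}\,\PP(M^\circ<y,\ \tilde M<x+y)\ge\frac{e^{\beta y}}{2\beta}\,\PP(\tilde M<y)\ge y .
\]
Since $h=Q_1h$ on $K^c$, we get $H(y)=\int_0^\infty p_1(y,z)H(z)\,dz\ge C^{-1}\E(y+W(1))^+$, which gives the lower bound. For the upper bound, Wald's likelihood ratio identity reads $\PP(M^\circ\ge y)=\E e^{-2\beta S}$. Here $S$ is the first position in $[y,\infty)$ of the walk with steps distributed as $X=\beta+W(1)$. The normal law has decreasing mean residual life, so $\E S\le y+\E[X\mid X\ge0]\le y+\beta+1$. Hence $\PP(M^\circ<y)\le2\beta(y+\beta+1)$, and \eqref{Hb} follows.

Next we derive a Hardy inequality. The function $\eta(y)=(1+y)(\xi(y)-1)$ is in $L^2(dy)$, because $f,h\in\cC$ and $\psi(x+y)\ge H(y)\ge C^{-1}(1+y)$. From $2\eta(y)\eta(z)\le\eta(y)^2+\eta(z)^2$ we get
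\[
(1+y)(1+z)\bigl(\xi(y)-\xi(z)\bigr)^2\ge\frac{z-y}{1+y}\,\eta(y)^2+\frac{y-z}{1+z}\,\eta(z)^2 .
\]
Integrate this against $\phi_t(y-z)$ over $y,z>0$, using $\int_0^\infty(z-y)\phi_t(z-y)\,dz=t\phi_t(y)$. There $\phi_t(y-z)\le Cp_t(z,y)$, so \eqref{a2} and \eqref{Hb} give
\begin{equation}\label{N}
N:=\int_0^\infty(1+y)\,\phi_t(y)\,(\xi(y)-1)^2\,dy\le CJ/t .
\end{equation}

Now let $z_0=2\sqrt t+\beta t$. For $r\ge z_0$ and $0<v\le t$,
\begin{equation}\label{mono}
\frac{\partial}{\partial v}\ln n_v(r)=\frac{r^2}{2v^2}-\frac1{2v}-\frac{\beta^2}2\ge\frac1v .
\end{equation}
By \eqref{a1} there is a $z\in[z_0,z_0+\sqrt t\,]$ with $|I_1+I_2|\le t^{-1/4}J^{1/2}$, where
\[
I_1=\int_0^\infty(p_{\tau/2}-p_{1/2})(-z,y)\,H(y)\,dy,\qquad I_2=\int_0^\infty p_{\tau/2}(-z,y)\,(\xi(y)^2-1)\,H(y)\,dy .
\]
By \eqref{mono}, $p_{\tau/2}(-z,y)\le n_t(y+z)\le e^{-\beta y}\phi_t(y)$. Also $|\xi^2-1|\le2|\xi-1|+(\xi-1)^2$ and $\int_0^\infty(1+y)\phi_t(y)\,dy\le2\sqrt t$. So \eqref{Hb}, the Cauchy--Schwarz inequality and \eqref{N} give
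\[
|I_2|\le C(t^{1/4}N^{1/2}+N)\le C(t^{-1/4}J^{1/2}+J/t).
\]

Replacing $p_v(-z,y)$ by $n_v(y+z)$ changes $I_1$ by $o(1)$ as $x\to\infty$, uniformly in $z$, by \eqref{Hb}. By \eqref{mono}, $n_v(y+z)/v$ increases in $v\in(0,t]$. Hence $(n_{\tau/2}-n_{1/2})(y+z)$ has the sign of $\tau-1$ for all $y>0$, and its modulus is at least $|\tau-1|\,n_{t/2}(y+z)/2t$. Since $z\le C\sqrt t$, we have $\int_0^\infty y\,n_{t/2}(y+z)\,dy\ge C^{-1}\sqrt t$. Thus, for large $x$,
\[
C^{-1}|\tau-1|\,t^{-1/2}\le|I_1|\le C(t^{-1/4}J^{1/2}+J/t).
\]
It follows that $J\ge C^{-1}\min\bigl((\tau-1)^2t^{-1/2},\,|\tau-1|\,t^{1/2}\bigr)$. As $|\tau-1|\le2t$, this gives $J\ge C^{-1}(\tau-1)^2t^{-1/2}$. Taking the infimum over $f$ proves the lemma.
\end{proof}

\end{document}
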